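\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\lh}{L'H\^{o}\-pital}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\DeclareMathOperator{\ord}{ord}

\title[L'H\^opital valuations of plane foliations]{L'H\^opital Valuations of Plane Foliations by Logarithmic Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of Fortuny Ayuso's theorem that a \lh{} valuation of a plane vector field
  follows its singular infinitely near points, and of his complete description of these valuations in
  terms of dicritical divisors, separatrices and eigenvalues. The rule is tested on one logarithmic
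  derivative for each value, and no normal form of a singularity is needed.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
The aim of this note is to simplify the characterization, due to Fortuny Ayuso \cite{For}, of the
valuations $\nu$ for which a germ of plane holomorphic vector field $\partial$ obeys \lh's rule:
\begin{equation}\label{eq:rule}
  \nu\left(\frac{a}{b}-\frac{\partial a}{\partial b}\right)>0
  \qquad\text{if }\nu(a)\geq\nu(b)>0\text{ and }\partial b\neq0.
\end{equation}
The main theorem of that paper \cite[Theorem 1]{For} says that, after a non-dicritical blowing-up, the
center of such a valuation is a singular point of the foliation. It is completed there by necessary and
sufficient conditions for each family of valuations. We prove the main theorem (Theorem \ref{the:key}
below) and all these conditions, with no additional hypothesis.

In \cite{For}, the rule is verified for divisorial valuations, convergent curves and irrational exponents
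by three separate computations with the expansions of an arbitrary pair $a,b$. Its failure at resonant
points and saddle-nodes is shown by five different test pairs, some of them obtained from normal forms.
We use instead that the rule is an inequality for $\partial b/b$ whose truth depends only on $\nu(b)$, so
that $b$ can be chosen to be a monomial. The main theorem and the divisorial case then take a few lines.
Convergent separatrices, contact with a divisor and irrational exponents are settled together by
Lemma \ref{lem:monomial}, where one inequality replaces the five test pairs.

The algebraic ideas involved have a history. The inequality is condition (3) of
\cite[Definition 1]{For}, although the proofs there work with \eqref{eq:rule}. It goes back to Rosenlicht
\cite{Ros}, as does the observation that $\nu(\partial b/b)$ is a function of $\nu(b)\neq0$, and it is the
axiom of the pre-differential-valued fields of Aschenbrenner and van den Dries \cite{AD}. Testing the rule
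on monomials is a familiar device in that theory; see Kuhlmann and Matusinski \cite[Section 4]{KM} for
generalized series. A computation close to our divisorial one appears, for another purpose, in
\cite[Appendix C.1]{Ent}. Our proof of Theorem \ref{the:key} is the intrinsic form of the chart
computation in \cite{For}, and we retain two short arguments of that paper: the deduction of Corollary
\ref{cor:infinite} and the use of the chain rule in Theorem \ref{the:curves}. What we add is the uniform
treatment, chiefly Lemma \ref{lem:monomial}, and a direct proof that the rule forces a curve to be
invariant.

Section 1 states the classical background, which \cite{For} also uses: the list of plane valuations and
Seidenberg's reduction of singularities. The latter plays no part in Theorems \ref{the:key},
\ref{the:dicritical} and \ref{the:curves} or in Lemma \ref{lem:monomial}. Section 2 contains the test, and
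Section 3 the proofs. No result of \cite{For} is assumed.

\section{Valuations, foliations and blowing-ups}
Let $\cO=\CC\{x,y\}$, let $\cM$ be its field of fractions, and let $\nu$ be a valuation of $\cM$ centered
in $\cO$, with valuation ring $V$ and $\nu(0)=\infty$. For an infinitely near point $Q$ of the origin,
$\cO_Q\subset\cM$ denotes the local ring at $Q$ of the corresponding blowing-up of
$\operatorname{Spec}\cO$. Curves and their strict transforms have the same name.

Start with $P_0=(0,0)$, and let $E_{n+1}$ be the exceptional line obtained by blowing up $P_n$. Either
$\nu$ is the order along $E_{n+1}$, and is called \emph{divisorial with strict center} $P_n$, or it is
centered at a point $P_{n+1}\in E_{n+1}$. A point of the exceptional divisor is a \emph{corner} if it lies
on two components, and is \emph{free} otherwise. Non-divisorial valuations are of four types
\cite{Zar,Sp}.
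\begin{enumerate}
\item \emph{Associated to a curve}: almost all centers are free. They are the infinitely near points of
  an irreducible $f\in\CC[[x,y]]$. Let $\gamma(t)$ be a primitive parametrization of $f=0$ and write
  $\overline g=g\circ\gamma$. If $(f)\cap\cO=0$, the curve is \emph{strictly formal} and
  $\nu(g)=\ord_t\overline g$. Otherwise it is \emph{convergent}, we take $f\in\cO$, and
  $\nu(f^ig)=(i,\ord_t\overline g)$ for $g\in\cO\setminus(f)$, with the lexicographic order.
\item \emph{Of contact with a divisor $E_k$}: almost all centers lie on $E_k$.
\item \emph{With an irrational Puiseux exponent}: almost all centers are corners, but each $E_k$ contains
  only finitely many of them.
\item \emph{With infinitely many Puiseux exponents}: corners and free points both occur infinitely often.
\end{enumerate}
We shall use the following regular parameters $(u,v)$ at a center $Q$. For a convergent curve, $Q$ is a
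free point where the curve $v=0$ is smooth and transversal to the exceptional line $u=0$. In type 2, $Q$
is a corner $uv=0$ and $E_k$ is $v=0$. In these two cases $\nu(v)>n\nu(u)$ for all $n$, which we write
$\nu(v)\gg\nu(u)$. In type 3, $Q$ is a sufficiently late corner $uv=0$ and, after ordering the parameters,
$\nu(v)/\nu(u)$ is an irrational real number greater than $1$.

In all three cases $\nu(u)$ and $\nu(v)$ are linearly independent over $\QQ$. This implies that on
$\cO_Q\subset\CC[[u,v]]$,
\begin{equation}\label{eq:monomial}
  \nu\Bigl(\sum c_{ij}u^iv^j\Bigr)=\min\{i\nu(u)+j\nu(v):c_{ij}\neq0\}.
\end{equation}
Indeed, an element of $\cO_Q$ is a combination, with unit coefficients, of the finitely many monomials of
its expansion that are minimal for divisibility, and these have distinct values.

A \emph{foliation} is a non-zero derivation
$\partial\in\cM\,\partial/\partial x+\cM\,\partial/\partial y$, taken up to a factor in $\cM^\star$. Given
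regular parameters $(u,v)$ at $Q$, we \emph{normalize $\partial$ at $Q$} by choosing the factor so that
$\partial u$ and $\partial v$ are coprime elements of $\cO_Q$. This is the strict transform of the
foliation, and it maps $\cO_Q$ into itself. With this normalization, $Q$ is \emph{singular} if $\partial u$
and $\partial v$ vanish at $Q$, and \emph{regular} otherwise. An irreducible curve $g=0$, possibly formal,
is \emph{invariant}, or a \emph{separatrix}, if $g$ divides $\partial g$. The point $Q$ is
\emph{dicritical} if the exceptional line of its blowing-up is not invariant. A singular point is
\emph{simple} if the eigenvalues of the linear part, which are defined up to a common factor, are not both
zero and their quotient is not in $\QQ_{>0}$.

Reduction of singularities will be used in the following form \cite{Sei,MM}.
\begin{itemize}
\item[(R1)] In an infinite sequence of successive infinitely near points, almost all points are regular
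  or simple.
\item[(R2)] Blowing up a regular or simple point produces an invariant line, all of whose singular points
  are simple. Over a regular point there is exactly one, with eigenvalues $(1,-1)$. Over a simple point
  with eigenvalues $(\alpha,\beta)$ there are exactly two, given by the eigendirections, with eigenvalues
  $(\alpha,\beta-\alpha)$ and $(\alpha-\beta,\beta)$.
\end{itemize}

\section{L'H\^opital valuations and dominant elements}
\begin{definition}
  The valuation $\nu$ is a \emph{\lh{} valuation} for $\partial$ if \eqref{eq:rule} holds for
  $a,b\in\cM^\star$. An element $b\in\cM^\star$ is \emph{dominant} if
  \begin{equation*}
    \nu(\partial c)>\nu(\partial b/b)\qquad\text{for all }c\in V.
  \end{equation*}
\end{definition}
Neither notion changes when $\partial$ is multiplied by an element of $\cM^\star$, so we may normalize
$\partial$ wherever convenient.

\begin{lemma}\label{lem:test}
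  If $\nu$ is \lh, every $b\in\cM^\star$ with $\nu(b)\neq0$ is dominant. Conversely, if each positive
  value is taken by some dominant element, then $\nu$ is \lh.
\end{lemma}
\begin{proof}
  For $a=cb$ and $\partial b\neq0$, Leibniz's rule gives
  \begin{equation*}
    \frac ab-\frac{\partial a}{\partial b}=-\frac{\partial c}{\partial b/b}.
  \end{equation*}
  So \eqref{eq:rule} says that every $b$ with $\nu(b)>0$ and $\partial b\neq0$ is dominant. Now dominance
  depends only on $\pm\nu(b)$. Indeed, inverting $b$ changes the sign of $\partial b/b$, and multiplying a
  dominant $b$ by a unit $e$ of $V$ adds to $\partial b/b$ the term $\partial e/e$, whose value
  $\nu(\partial e)$ is larger. Finally, every value is taken by an element with non-zero derivative: if
  $\partial b=0$, use $b(1+x)$ or $b(1+y)$. Both assertions follow.
\end{proof}

\section{The L'H\^opital valuations of a plane vector field}
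\subsection{The key result}
\begin{theorem}[{cf.\ \cite[Theorem 1]{For}}]\label{the:key}
  Let $\nu$ be a \lh{} valuation for $\partial$, centered at $Q$. If an invariant curve $g=0$, with
  $g\in\cO_Q$, passes through $Q$, then $Q$ is singular. In particular, the center of $\nu$ on the
  exceptional line of a non-dicritical blowing-up is singular.
\end{theorem}
\begin{proof}
  Normalize $\partial$ at $Q$, so that $\partial g/g\in\cO_Q$. Since $\nu(g)>0$, the element $g$ is
  dominant. Hence $\nu(\partial c)>\nu(\partial g/g)\geq0$ for every $c\in\cO_Q$, that is, every
  $\partial c$ vanishes at $Q$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary 2]{For}}]\label{cor:infinite}
  Let $\nu$ be a non-divisorial \lh{} valuation. Then almost all its centers are simple singular points,
  and $\nu$ does not have infinitely many Puiseux exponents.
\end{corollary}
\begin{proof}
  By (R1) and (R2) there is $N$ such that, for $n\geq N$, the point $P_n$ is regular or simple and $E_n$
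  is invariant. By Theorem \ref{the:key} these $P_n$ are singular. Suppose that $P_m$ is free and $P_n$ is
  a corner, with $n>m\geq N$. The two components through $P_n$ are among $E_m,\dots,E_n$, so they are
  invariant and their tangents are the eigendirections. By (R2), the singular point $P_{n+1}$ lies on one
  of them and is again a corner. By induction no later center is free, which excludes type 4.
\end{proof}

\subsection{The dicritical case}
\begin{theorem}[{\cite[Theorem 5]{For}}]\label{the:dicritical}
  A divisorial valuation is \lh{} for $\partial$ if and only if its strict center is dicritical.
\end{theorem}
\begin{proof}
  The valuation is the order along the line $E$ obtained by blowing up the strict center. Normalize
  $\partial$ at a point $Q\in E$, with parameters $(u,v)$ such that $E$ is $u=0$. Then $V=(\cO_Q)_{(u)}$,
  so $\partial V\subset V$. As $u$ does not divide both $\partial u$ and $\partial v$, the least value of
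  $\partial c$ for $c\in V$ is $0$. Thus, for $n\geq1$, the element $u^n$ is dominant if and only if
  $\nu(n\,\partial u/u)<0$, which means that $E$ is not invariant. Apply Lemma \ref{lem:test}.
\end{proof}

\subsection{Separatrices}
A valuation associated to a curve is \emph{weakly \lh} if \eqref{eq:rule} holds for those $a,b$ whose
restrictions $\overline a,\overline b\in\CC((t))$ are defined and non-zero. This is
\cite[Definition 3]{For} for such valuations. For a strictly formal curve it is the full rule, since then
every element of $\cM^\star$ has a non-zero restriction.

\begin{theorem}[{\cite[Theorems 6 and 17]{For}}]\label{the:curves}
  The valuation associated to a curve $f=0$ is weakly \lh{} for $\partial$ if and only if the curve is a
  separatrix. In particular, the valuation of a strictly formal curve is \lh{} if and only if the curve is
  a separatrix.
\end{theorem}
\begin{proof}
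  Normalize $\partial$ at the origin.

  $\Rightarrow$) Choose a linear form $z$ with $\overline z\neq0$ and $\partial z\neq0$. Given $n\geq1$,
  take $N>n\ord_t\overline z$ and a polynomial $g\equiv f \bmod (x,y)^N$. Then $\ord_t\overline g\geq N$,
  so $a=z^n+g$ and $b=z^n$ have the same value and non-zero restrictions. By \eqref{eq:rule},
  $\nu(\partial a)=\nu(\partial b)$, whence $\nu(\partial g)\geq\nu(\partial b)\geq\nu(z^{n-1})$. Since
  $\partial f\equiv\partial g \bmod (x,y)^{N-1}$, we obtain $\ord_t\overline{\partial f}\geq n-1$. This
  holds for all $n$, so $f$ divides $\partial f$.

  $\Leftarrow$) The vectors $(\overline{\partial x},\overline{\partial y})$ and $\gamma'(t)$ are both
  annihilated by the non-zero covector $(\overline{f_x},\overline{f_y})$, and the first is non-zero because
  $\partial x$ and $\partial y$ are coprime. Hence $(\overline{\partial x},\overline{\partial y})=h\gamma'$
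  with $h\in\CC((t))^\star$, and $\overline{\partial a}=h\,\overline a\,'$ whenever $\overline a$ is
  defined. If $\ord_t\overline a\geq\ord_t\overline b>0$, the expression in \eqref{eq:rule} therefore
  restricts to $\overline a/\overline b-\overline a\,'/\overline b\,'$. These two quotients are power
  series with the same constant term, so the value is positive.
\end{proof}

All the remaining cases come from the next lemma.

\begin{lemma}\label{lem:monomial}
  Let $\nu$ be centered at $Q$, and let $(u,v)$ be regular parameters whose values $\nu(u)<\nu(v)$ are
  linearly independent over $\QQ$. Suppose that $\partial$, normalized at $Q$, satisfies
  \begin{equation*}
    \partial u=Au,\qquad\partial v=Bv,\qquad A,B\in\cO_Q,
  \end{equation*}
  and that the eigenvalues $\alpha=A(Q)$ and $\beta=B(Q)$ are not both zero. Then $\nu$ is \lh{} if and
  only if
  \begin{itemize}
  \item[(i)] $\alpha$ and $\beta$ are linearly independent over $\QQ$, or
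  \item[(ii)] $\alpha=0$ and $\nu(v)\gg\nu(u)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  By \eqref{eq:monomial}, the non-zero values are those of the Laurent monomials $u^iv^j\neq1$, whose
  logarithmic derivatives are $iA+jB$. By Lemma \ref{lem:test}, $\nu$ is \lh{} if and only if
  \begin{equation}\label{eq:test}
    \nu(\partial c)>\nu(iA+jB)\qquad\text{for all }c\in V\text{ and }
    (i,j)\in{\mathbb Z}^2\setminus\{0\}.
  \end{equation}

  $\Rightarrow$) If (i) fails, one of these $iA+jB$ lies in the ideal $(u,v)$, so
  \begin{equation*}
    \nu(\partial c)>\nu(u)\qquad\text{for all }c\in V.
  \end{equation*}
  Taking $c=u$ gives $\alpha=0$, and hence $\beta\neq0$. Then $c=v/u^n$ has the same value as its
  derivative $(B-nA)c$. Thus $\nu(v/u^n)\geq0$ implies $\nu(v/u^n)>\nu(u)$, and $\nu(v)\gg\nu(u)$ follows
  by induction.

  $\Leftarrow$) Let $\theta$ be $u\,\partial/\partial u$ or $v\,\partial/\partial v$. It introduces no new
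  monomial in a series, so \eqref{eq:monomial} gives $\nu(\theta g/g)\geq0$ for non-zero $g\in\cO_Q$ and
  hence, taking quotients, for all $g\in\cM^\star$. Also by \eqref{eq:monomial}, each $c\in V$ is a
  constant plus an element of positive value, so $\nu(\theta c)>0$. Therefore
  \begin{equation}\label{eq:euler}
    \partial c=A\,uc_u+B\,vc_v,\qquad\text{with }\nu(uc_u)>0,\quad\nu(vc_v)>0.
  \end{equation}
  In case (i), every $iA+jB$ in \eqref{eq:test} is a unit, and we are done.

  In case (ii), $iA+jB$ has value $0$ if $j\neq0$ and value $\nu(A)$ if $j=0$. Moreover $v$ does not
  divide $A$, since $\partial u$ and $\partial v$ are coprime. It suffices to see that both terms of
  $\partial c$ have value greater than $\nu(A)$. For the first, this is \eqref{eq:euler}. For the second,
  note that by \eqref{eq:monomial} and $\nu(v)\gg\nu(u)$, a larger order along $v=0$ implies a larger
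  value. So $c$ has no pole along $v=0$, and neither has $c_v$. Hence $B\,vc_v$ vanishes along $v=0$, while
  $A$ does not.
\end{proof}

Let $f=0$ be a convergent separatrix. By resolution of the curve, (R1) and (R2), it has a free infinitely
near point $Q$, regular or simple, at which it is a smooth curve $v=0$ transversal to an invariant
exceptional line $u=0$. There $\partial u=Au$ and $\partial v=Bv$, so $Q$ is singular, hence simple. Put
$\alpha=A(Q)$ and $\beta=B(Q)$; these are $\mu$ and $-\lambda$ in \cite[Definition 2]{For}.

\begin{definition}
  The separatrix $v=0$ has \emph{generic character} if $\alpha\beta\neq0$ and $\beta/\alpha\notin\QQ$, and
  \emph{infinite character} if $\alpha=0$.
\end{definition}
Passing to the next point of the curve replaces $(\alpha,\beta)$ by $(\alpha,\beta-\alpha)$, so the choice
of $Q$ is irrelevant.

\begin{theorem}[{\cite[Theorem 8]{For}}]\label{the:convergent}
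  The valuation associated to a convergent curve is \lh{} for $\partial$ if and only if the curve is a
  separatrix of generic or infinite character.
\end{theorem}
\begin{proof}
  By Theorem \ref{the:curves} we may assume that the curve is a separatrix. Apply Lemma
  \ref{lem:monomial} at the point $Q$ above. Since $\nu(v)\gg\nu(u)$, its two alternatives are generic and
  infinite character.
\end{proof}

\begin{corollary}[{\cite[Corollary 9]{For}}]
  Let $\nu$ be of contact with $E_k$, and let $Q\in E_k$ be a center of $\nu$ which is a simple point and
  a corner of two invariant components. Then $\nu$ is \lh{} if and only if $E_k$ has generic or infinite
  character at $Q$.
\end{corollary}
\begin{proof}
  Apply Lemma \ref{lem:monomial} with $v=0$ defining $E_k$ and $u=0$ the other component. Again
  $\nu(v)\gg\nu(u)$.
\end{proof}

\subsection{Irrational Puiseux exponents}
\begin{theorem}[{\cite[Theorem 12]{For}}]\label{the:irrational}
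  For a valuation $\nu$ with an irrational Puiseux exponent, the following are equivalent:
  \begin{itemize}
  \item[a)] $\nu$ is \lh{} for $\partial$.
  \item[b)] All the centers $P_i$ are singular, and at each simple one the eigenvalues are non-zero with
    quotient outside $\QQ_{\leq0}$.
  \end{itemize}
\end{theorem}
\begin{proof}
  At a simple center $P_i$, let $d_i$ be the dimension of the $\QQ$-span of the eigenvalues. The condition
  on eigenvalues in b) says that $d_i=2$. Under either hypothesis almost all centers are simple, by
  Corollary \ref{cor:infinite} or by (R1), and so almost all $E_k$ are invariant. Each $E_k$ contains
  finitely many centers, so for large $n$ both components through the corner $P_n$ are invariant.
  Lemma \ref{lem:monomial} applies at $P_n$, and its alternative (ii) is excluded. Thus a) holds if and
  only if $d_n=2$ for large $n$. In particular b) implies a).

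  Assume a). By (R2), if $P_i$ is simple and $P_{i+1}$ is singular, then $P_{i+1}$ is simple and
  $d_{i+1}=d_i$. If some center were regular, there would be a last one, and (R2) would give $d_n=1$ at
  all later centers. Hence all centers are singular, and $d_i$ is constant, equal to $2$, from the first
  simple center on.
\end{proof}

\end{document}
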